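\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\CMT}{C_{\mathrm{MT}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Simple and distinct zeros: a short proof]{Simple and distinct zeros
in a prime-modulus Dirichlet family: a short proof from classical inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(q\to\infty\) through primes, and suppose that
\[
 \frac{T\log q}{\log\log q}\to\infty,\qquad \log(T+2)=o(\log q).
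\]
We show that the nonprincipal Dirichlet \(L\)-functions modulo \(q\) have
altogether \((1+o(1))qT\log q/(2\pi)\) zeros with ordinate in \((T,2T]\).
A proportion at least \(\CMT-o(1)\) of them are simple and on the critical
line, and a proportion at least \((1+\CMT)/2-o(1)\) are distinct, where
\(\CMT=0.6725\ldots\) is the Montgomery--Taylor constant. This contains the
theorem of Hua and Yang for near-microscopic to polylogarithmic heights.
The proof is unconditional and quotes neither a zero-density theorem nor
Selberg's argument estimate. Both are replaced by consequences of one
application of the Phragm\'en--Lindel\"of principle. A single weighted sum
over zeros, whose terms on the prime side are exactly orthogonal, takes the
place of the Gevrey Gabor matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let \(q\) be a large prime, let \(T>0\), and put
\[
 Q=\log q,\qquad \HH=TQ,\qquad I=(T,2T].
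\]
A Dirichlet \(L\)-function of conductor \(q\) is expected to have about
\(\HH/(2\pi)\) zeros with ordinate in \(I\). Hua and Yang
\cite[Theorem~2.1]{HY} confirmed this on average over the characters when
\((\log Q)^{1+\eta}/Q\le T\le Q^{A_0}\), and obtained the lower proportions
\[
 \CMT=\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725\ldots,\qquad
 C_d=\frac{1+\CMT}2=0.8362\ldots
\]
for simple critical zeros and for distinct zeros, respectively.
Theorem~\ref{thm:main} recovers all of these assertions, in a somewhat wider
range, from textbook facts about \(L(s,\chi)\).

The constant \(\CMT\) comes from the pair-correlation method of Montgomery
and Taylor \cite{Mo73,Mo75}, which assumed the Riemann hypothesis. The
hypothesis was removed by an inertia and rank--trace argument found by
Claude and verified by Alp\"oge and Furman \cite{AF}; the use of inertia goes
back to Bombieri \cite{Bo}. Lamzouri \cite{La} replaced the matrices in that
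argument by a Hilbert space inequality, and Ye \cite{Ye} gave an operator
version with an unsmoothed window. These proofs treat a fixed \(L\)-function
as \(T\to\infty\). For the family modulo \(q\), a companion paper \cite{HY2}
covers larger heights, and \cite{HY} also reports a manuscript of Pr\"uzelius
on polylogarithmic heights, which we have not seen.

Low heights bring two further difficulties. The classical counting formula
has an error \(O(Q)\), which can exceed \(\HH\). Also, a zero
\(\beta+i\gamma\) outside \(I\) enters the explicit formula with a factor as
large as \(q^{|\beta-1/2|}\). Hua and Yang meet the first difficulty with
Selberg's estimate for the average of \(S(t,\chi)\) \cite{Se}. They meet the
second with the zero-density theorem of Selberg and Hiary--Zhao \cite{Se,HZ}
and trace-norm estimates for a Gevrey Gabor matrix.

Our argument has three steps. First, a trivial mean-value bound and the
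Phragm\'en--Lindel\"of principle show that, for almost every \(\chi\), the
truncated M\"obius series inverts \(L(s,\chi)\) just to the right of the
critical line. This both confines the zeros and counts them. Second, we cut
off to \(I\) with a power of \(\sin z/z\). The narrow Fourier support of the
cutoff leaves no off-diagonal terms in the second moment. Third, we observe
that Lamzouri's inequality tolerates weights, with no restriction on their
size off the critical line. Hence only the zeros outside \(I\) need to be
estimated, and for them the triangle inequality is enough.

The tools themselves are not new. The mollifier is that of Bohr--Landau and
Carlson (see \cite[Chapter~IX]{Ti}), and the exclusion of zeros by bounds for
long mollifiers appears, in a different form, in Bettin--Gonek \cite{BG}.
Counting zeros through limits of subharmonic functions is standard in
potential theory (cf.\ \cite[\S4.1]{Ho}), and powers of \(\sin z/z\) are
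classical kernels. The moment calculation is a family form of Montgomery's
(cf.\ \cite{HR}). Section~6 adapts \cite[Proposition~2.1]{La}, and the
evaluation of the constant in Section~8 is as in \cite[\S4]{Ye}.

\section{Main theorem, notation, and reduction}

\subsection{Statement and counting conventions}
For \(\chi\ne\chi_0\pmod q\), write \(\rho=\beta+i\gamma\) for the nontrivial
zeros of \(L(s,\chi)\). Sums over \(\rho\) include multiplicity. Among the
zeros with \(\gamma\in I\), let \(\N_\chi\) count all zeros with
multiplicity, \(\N^s_{0,\chi}\) the simple zeros with \(\beta=1/2\),
\(\N^*_{0,\chi}\) the distinct zeros with \(\beta=1/2\), and \(\N_{d,\chi}\)
all distinct zeros. A subscript \(q\) in place of \(\chi\) denotes the sum
over \(\chi\ne\chi_0\).

\begin{theorem}[Simple and distinct zeros]\label{thm:main}
Let \((q,T)\) run through any sequence in which \(q\to\infty\) is prime and
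\begin{equation}\label{eq:range}
 \HH/\log Q\to\infty,\qquad \log(T+2)=o(Q).
\end{equation}
Then
\begin{equation}\label{eq:count}
 \N_q=\frac{qT\log q}{2\pi}\{1+o(1)\},
\end{equation}
and
\begin{equation}\label{eq:main}
 \frac{\N^*_{0,q}}{\N_q}\ge\frac{\N^s_{0,q}}{\N_q}\ge\CMT-o(1),\qquad
 \frac{\N_{d,q}}{\N_q}\ge C_d-o(1).
\end{equation}
In particular, for fixed \(\eta,A_0>0\), these estimates hold uniformly for
\[
 (\log Q)^{1+\eta}/Q\le T\le Q^{A_0}.
\]
\end{theorem}

The last assertion follows from the first, since a failure of uniformity
would produce a sequence satisfying \eqref{eq:range} and violating
\eqref{eq:count} or \eqref{eq:main}. From now on we fix a sequence as in the
theorem and take \(q\) large. Note that \eqref{eq:range} implies
\begin{equation}\label{eq:small}
 \log Q+(T+1)\log(T+2)=o(\HH).
\end{equation}

\subsection{Classical inputs}
We quote four facts from number theory; see \cite[Chapters~2, 10 and~12]{MV}
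and \cite[Chapter~5]{IK}. Every \(\chi\ne\chi_0\) is primitive. Put
\(a_\chi=(1-\chi(-1))/2\), \(s=\sigma+it\), and \(z_\rho=(\rho-1/2)/i\).

\smallskip\noindent\emph{The functional equation.} The function
\[
 \xi(s,\chi)=(q/\pi)^{(s-1/2)/2}\,\Gamma\Bigl(\frac{s+a_\chi}2\Bigr)L(s,\chi)
\]
is entire, its zeros are the \(\rho\), and
\(|\xi(1-\bar s,\chi)|=|\xi(s,\chi)|\). Thus \(\rho^*=1-\bar\rho\) is a zero
with the same ordinate and multiplicity as \(\rho\), and
\(z_{\rho^*}=\overline{z_\rho}\).

\smallskip\noindent\emph{The unit-interval bound.} For real \(t\),
\begin{equation}\label{eq:local}
 \sum_{|\gamma-t|\le1}1\ll Q+\log(|t|+2).
\end{equation}

\smallskip\noindent\emph{The explicit formula.} If \(g\in C_c^2(\R)\) and
\(F(z)=\int g(u)e^{iuz}\,du\), then
\begin{equation}\label{eq:weil}
\begin{aligned}
 \sum_\rho F(z_\rho)={}&Qg(0)-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}
 \{\chi(n)g(\log n)+\bar\chi(n)g(-\log n)\}\\
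 &+\frac1{2\pi}\int_\R F(t)\Omega_\chi(t)\,dt,
\end{aligned}
\end{equation}
where \(\Omega_\chi(t)=\Re\frac{\Gamma'}{\Gamma}
\bigl(\frac{1/2+a_\chi+it}2\bigr)-\log\pi\ll\log(|t|+2)\).

\smallskip\noindent\emph{Mertens' estimate,} in the form obtained by partial
summation:
\begin{equation}\label{eq:mertens}
 \sum_{n\le x}\frac{\Lambda(n)^2}n=\frac12\log^2x+O(\log x)\qquad(x\ge1).
\end{equation}

\subsection{Reduction to a fixed window}
Fix a bounded even probability density \(v\) on \([-1/2,1/2]\). Then
\(r=v*v\) is a continuous even probability density supported in \([-1,1]\).
Define
\[
 \norm f^2=\int_{-1}^1|f(\alpha)|^2r(\alpha)\,d\alpha,\qquad
 \kappa(v)=r(0)+2\int_0^1\alpha r(\alpha)\,d\alpha.
\]

\begin{proposition}[Main reduction]\label{prop:reduction}
One has
\[
 \min\{\N^s_{0,q}+2\N_q,\ 2\N_{d,q}+\N_q\}
 \ge\{4-\kappa(v)-o(1)\}\frac{q\HH}{2\pi}.
\]
\end{proposition}

Section~3 proves \eqref{eq:count}, Sections~4--7 prove
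Proposition~\ref{prop:reduction}, and Section~8 chooses \(v\).

\section{Exceptional characters and the zero count}

Put \(M(s,\chi)=\sum_{n<q}\mu(n)\chi(n)n^{-s}\). Call \(\chi\ne\chi_0\)
\emph{good} if
\begin{equation}\label{eq:good}
 |L(s,\chi)|+|M(s,\chi)|\le Q^2|s|\qquad\text{for all }\sigma\ge1/2,
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}[Exceptional characters]\label{lem:bad}
There are \(O(q/Q)\) bad characters.
\end{lemma}

\begin{proof}
Let \(X_\chi(x)=\sum_{n\le x}\chi(n)\) and
\(Y_\chi(x)=\sum_{n\le x,\,n<q}\mu(n)\chi(n)\). By partial summation, the
left side of \eqref{eq:good} is at most \(|s|B_\chi\), where
\[
 B_\chi=\int_1^\infty\{|X_\chi(x)|+|Y_\chi(x)|\}x^{-3/2}\,dx.
\]
After complete periods are removed from \(X_\chi\), each of the two sums
runs over at most \(\min(x,q)\) distinct residues. By orthogonality and
Cauchy--Schwarz, \(\sum_{\chi\ne\chi_0}|X_\chi(x)|\le q\min(x,q)^{1/2}\),
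and likewise for \(Y_\chi\). Hence
\(\sum_{\chi\ne\chi_0}B_\chi\le2q(Q+2)\), whereas each bad character has
\(B_\chi>Q^2\).
\end{proof}

\begin{lemma}[Inversion near the critical line]\label{lem:PL}
If \(\chi\) is good, then
\begin{equation}\label{eq:PL}
 |L(s,\chi)M(s,\chi)-1|\le Q^4|s|^2q^{1/2-\sigma}\qquad(\sigma\ge1/2).
\end{equation}
Consequently every nontrivial zero of \(L(s,\chi)\) satisfies
\begin{equation}\label{eq:zerofree}
 q^{|\beta-1/2|}\le Q^4(1+|\gamma|)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let \(f(s)=q^{s-1/2}s^{-2}\{L(s,\chi)M(s,\chi)-1\}\). By \eqref{eq:good},
\(f\) is bounded in the strip \(1/2\le\sigma\le2\), and
\(|f|\le Q^4/4+4\le Q^4\) on the line \(\sigma=1/2\). For \(\sigma\ge2\),
M\"obius inversion gives \(LM-1=\sum_{n\ge q}c_nn^{-s}\) with
\(|c_n|\le d(n)\). Thus \(|LM-1|\le\zeta(2)^2q^{2-\sigma}\), and \(f\) is
bounded there too. By the Phragm\'en--Lindel\"of principle, a bounded
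holomorphic function in a half-plane is bounded by its supremum on the
boundary. So \(|f|\le Q^4\) throughout, which is \eqref{eq:PL}. For
\eqref{eq:zerofree}, take \(s=\rho\) if \(\beta\ge1/2\), and \(s=\rho^*\)
otherwise.
\end{proof}

\begin{proposition}[Zero count]\label{prop:count}
Uniformly for good \(\chi\), one has \(\N_\chi\sim\HH/(2\pi)\). Moreover,
\eqref{eq:count} holds.
\end{proposition}

\begin{proof}
Choose an arbitrary good \(\chi\) for each \((q,T)\). Write \(s=1/2+Tz\) with
\(z=x+iy\), and consider
\[
 \Phi(z)=\HH^{-1}\log|\xi(1/2+Tz,\chi)|.
\]
This function is subharmonic and even in \(x\). We claim that
\(\Phi\to|x|/2\) in \(L^1_{\mathrm{loc}}\).

For bounded \(z\) with \(x\ge0\), Stirling's formula and \eqref{eq:small}
give
\[
 \Phi(z)=x/2+\HH^{-1}\log|L(s,\chi)|+o(1),\qquad Q^2|s|=e^{o(\HH)}.
\]
By \eqref{eq:good}, therefore, \(\Phi\le|x|/2+o(1)\) on compact sets. Fix
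\(\delta>0\). If \(x\ge\delta\), the right side of \eqref{eq:PL} is at most
\(e^{-\delta\HH+o(\HH)}\le1/2\), so \(|L|\ge1/(2|M|)\ge e^{-o(\HH)}\). Thus
\(\Phi\to|x|/2\) uniformly on compact subsets of \(\{|x|\ge\delta\}\).

A bounded part of the remaining strip \(|x|<\delta\) is covered by
\(O(1/\delta)\) discs of radius \(3\delta\) centred on the line
\(x=\delta\). For large \(q\), we have \(\Phi\le3\delta\) on each such disc
\(\Delta\), and \(\Phi\ge0\) at its centre. The sub-mean-value inequality
gives \(\iint_\Delta\Phi\ge0\), whence
\(\iint_\Delta|\Phi|\le2\iint_\Delta\max(\Phi,0)\ll\delta^3\). The strip
therefore contributes \(O(\delta^2)\) to the \(L^1\) distance between
\(\Phi\) and \(|x|/2\). Since \(\delta\) is arbitrary, the claim follows.

Now take distributional Laplacians. That of \(\Phi\) is the measure with
mass \(2\pi/\HH\) at each point \((\rho-1/2)/T\), counted with multiplicity.
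That of \(|x|/2\) is length measure on the imaginary axis. Positive measures
that converge as distributions also converge on every bounded set whose
boundary is null for the limit. We apply this to \([-1,1]\times(1,2]\), which
has limiting mass one. By \eqref{eq:zerofree} and \eqref{eq:small}, every
zero with \(\gamma\in I\) has \(|\beta-1/2|=o(T)\), so the rectangle captures
exactly these zeros. Hence \(2\pi\N_\chi/\HH\to1\). This is uniform because
the choice of \(\chi\) was arbitrary.

Finally, \eqref{eq:local} gives \(\N_\chi\ll(T+1)Q\) for every \(\chi\). By
Lemma~\ref{lem:bad}, the bad characters contribute
\(O(q(T+1))=o(q\HH)\) to \(\N_q\), and \eqref{eq:count} follows.
\end{proof}

\section{A band-limited cutoff}

Set
\[
 m=2\lceil3\log(Q+\HH)\rceil,\qquad \eps=\sqrt{m/\HH},\qquad
 \ell=(1-\eps)Q.
\]
By \eqref{eq:range}, \(\eps\to0\). We may assume \(\eps<1/6\) and \(m\ge6\).

\begin{lemma}[The cutoff]\label{lem:cutoff}
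There is an entire function \(w(z)=\int W(u)e^{iuz}\,du\), with
\(0\le w\le1\) on \(\R\), such that \(W\in C_c^2(\R)\) vanishes for
\(|u|\ge\eps Q\),
\begin{equation}\label{eq:W}
 |W(u)|\le W(0)=\frac{(1-6\eps)T}{2\pi},\qquad
 \int_\R|W(u)|^2\,du\le\frac T{2\pi},
\end{equation}
and
\begin{equation}\label{eq:decay}
 |w(x+iy)|\ll3^{-m}q^{\eps|y|}(1+|x|/T)^{-4}\qquad(x\notin I).
\end{equation}
\end{lemma}

\begin{proof}
Put \(h=\eps T\), so that \(m/h=\eps Q\), and let \(J=[T+3h,2T-3h]\). Define
\[
 k(z)=c\Bigl(\frac{\sin(z/h)}{z/h}\Bigr)^m,\qquad w(z)=\int_Jk(z-t)\,dt,
\]
with \(c\) chosen so that \(\int_\R k=1\). Since \(m\) is even, \(k\ge0\) on
\(\R\). Hence \(0\le w\le1\) on \(\R\), and \(\int_\R w=|J|=(1-6\eps)T\). Up
to a constant, \(W(u)\) is the product of \(\int_Je^{-iut}\,dt\) and the
\(m\)-fold convolution of the indicator of \([-1/h,1/h]\). This gives its
smoothness and support. Fourier inversion and Plancherel's theorem give
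\eqref{eq:W}.

For \(|t|\le m^{-1/2}\) we have \((\sin t/t)^m\ge(1-t^2/6)^m\ge5/6\), so
\(ch\le\sqrt m\le m-1\). If \(x\notin I\), then \(d=\dist(x,J)\ge3h\), and
the inequality \(|\sin z|\le e^{|\Im z|}\) yields
\[
 |w(x+iy)|\le c\,e^{m|y|/h}\int_d^\infty(h/t)^m\,dt
 \le q^{\eps|y|}(h/d)^{m-1}\le q^{\eps|y|}\,3^{5-m}(h/d)^4.
\]
Since \((1+|x|/T)h/d\le(3+d/T)h/d\le2\), this proves \eqref{eq:decay}.
\end{proof}

For \(\chi\ne\chi_0\) and \(|\alpha|\le1\), define the complete and interior
sums
\[
 G_\chi(\alpha)=\sum_\rho w(z_\rho)e^{i\alpha\ell z_\rho},\qquad
 A_\chi(\alpha)=\sum_{\gamma\in I}w(z_\rho)e^{i\alpha\ell z_\rho}.
\]

\section{The prime-side moments}

\begin{proposition}[First and second moments]\label{prop:moments}
One has
\[
 \sum_{\chi\ne\chi_0}\Bigl|G_\chi(0)-\frac\HH{2\pi}\Bigr|=o(q\HH),\qquad
 \sum_{\chi\ne\chi_0}\norm{G_\chi}^2\le\{\kappa(v)+o(1)\}\frac{q\HH}{2\pi}.
\]
\end{proposition}

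\begin{proof}
Formula \eqref{eq:weil} with \(g(u)=W(u-\alpha\ell)\) gives
\(G_\chi=D_\chi+R_\chi\), where
\begin{align*}
 D_\chi(\alpha)&=QW(-\alpha\ell)-\sum_{2\le n<q}\frac{\Lambda(n)}{\sqrt n}
 \{\chi(n)W(\log n-\alpha\ell)+\bar\chi(n)W(-\log n-\alpha\ell)\},\\
 R_\chi(\alpha)&=\frac1{2\pi}\int_\R w(t)\Omega_\chi(t)e^{i\alpha\ell t}\,dt.
\end{align*}
The terms with \(n\ge q\) vanish because \(\ell+\eps Q=Q\).

\smallskip\noindent\emph{The archimedean term.} On the real line,
\(w(t)\ll(1+|t|/T)^{-4}\) by Lemma~\ref{lem:cutoff}, and
\(\Omega_\chi(t)\ll\log(T+2)+\log(1+|t|/T)\). The triangle inequality and
Plancherel's theorem give, respectively,
\begin{equation}\label{eq:R}
 R_\chi(0)\ll T\log(T+2)=o(\HH),\qquad
 \norm{R_\chi}^2\ll\frac{T\log^2(T+2)}\ell=o(\HH).
\end{equation}
By Minkowski's inequality, it is enough to prove the proposition for
\(D_\chi\). The formula defining \(D_\chi\) also makes sense for
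\(\chi=\chi_0\), and by positivity we may include that character.

\smallskip\noindent\emph{Orthogonality.} Fix \(\alpha\). If \(\chi(n)\) and
\(\bar\chi(n')\) both occur in \(D_\chi(\alpha)\) with nonzero coefficients,
then \(\log n\) and \(-\log n'\) are both within \(\eps Q\) of
\(\alpha\ell\). Thus \(1<nn'<q^{2\eps}<q\), and \(nn'\not\equiv1\pmod q\).
All the terms of \(D_\chi(\alpha)\), including the constant one, therefore
belong to distinct residue classes, and
\begin{equation}\label{eq:orth}
 \frac1{q-1}\sum_{\chi\bmod q}|D_\chi(\alpha)|^2
 =Q^2|W(-\alpha\ell)|^2
 +\sum_\pm\sum_{n<q}\frac{\Lambda(n)^2}n|W(\pm\log n-\alpha\ell)|^2.
\end{equation}

\smallskip\noindent\emph{The first moment.} The same identity at
\(\alpha=0\), with the constant term removed, gives
\[
 \frac1{q-1}\sum_{\chi\bmod q}|D_\chi(0)-QW(0)|^2
 \ll T^2\sum_{n\le q^\eps}\frac{\Lambda(n)^2}n\ll\eps^2\HH^2
\]
by \eqref{eq:W} and \eqref{eq:mertens}. Since
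\(QW(0)=(1-6\eps)\HH/(2\pi)\), Cauchy--Schwarz proves the first assertion.

\smallskip\noindent\emph{The second moment.} If \(|x|\le Q\) and
\(W(u)\ne0\), then \((x-u)/\ell=x/Q+O(\eps)\). As \(r\) is uniformly
continuous, \eqref{eq:W} gives, uniformly in \(x\),
\[
 \int|W(x-\alpha\ell)|^2r(\alpha)\,d\alpha
 =\frac1\ell\int|W(u)|^2\,r\Bigl(\frac{x-u}\ell\Bigr)du
 \le\frac T{2\pi Q}\{r(x/Q)+o(1)\}.
\]
Integrating \eqref{eq:orth} against \(r\), we obtain
\[
 \frac1{q-1}\sum_{\chi\bmod q}\norm{D_\chi}^2
 \le\frac\HH{2\pi}\Bigl\{r(0)+\frac2{Q^2}\sum_{n<q}\frac{\Lambda(n)^2}n\,
 r\Bigl(\frac{\log n}Q\Bigr)+o(1)\Bigr\}.
\]
By \eqref{eq:mertens}, the measure with mass \(\Lambda(n)^2/(nQ^2)\) at
\((\log n)/Q\), for \(n<q\), converges weakly to \(\alpha\,d\alpha\) on
\([0,1]\). The expression in braces thus tends to \(\kappa(v)\).
\end{proof}

\section{The zero-side certificate}

The next inequality is the rank--trace certificate of \cite{AF,HY}. We prove
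it by Lamzouri's method of nested subspaces \cite{La}, with the weight \(w\)
inserted. Only two properties of \(w\) are used: \(0\le w\le1\) on \(\R\),
and its consequence \(w(\bar z)=\overline{w(z)}\).

\begin{proposition}[Weighted certificate]\label{prop:certificate}
For every \(\chi\ne\chi_0\), the number \(A_\chi(0)\) is real, and
\[
 4A_\chi(0)-\norm{A_\chi}^2
 \le\min\{\N^s_{0,\chi}+2\N_\chi,\ 2\N_{d,\chi}+\N_\chi\}.
\]
\end{proposition}

\begin{proof}
All zeros in this proof have \(\gamma\in I\). Let \(n_1=\N^s_{0,\chi}\), and
group the zeros other than the simple critical ones into \(n_2\) orbits
\(\{\rho,\rho^*\}\). Each orbit is a multiple critical zero or an off-line
pair, so
\[
 \N_\chi\ge n_1+2n_2,\qquad \N_{d,\chi}\ge n_1+n_2.
\]
It therefore suffices to prove that
\(4A_\chi(0)-\norm{A_\chi}^2\le3n_1+4n_2\).

In the Hilbert space \(L^2(v(x)\,dx)\), put \(e_\rho(x)=e^{i\ell xz_\rho}\).
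Then \(\langle e_\rho,e_{\rho^*}\rangle=1\); in particular, \(e_\rho\) is a
unit vector when \(\beta=1/2\). The integral operator with kernel
\(A_\chi(x-y)\) is
\[
 Kf=\sum_{\gamma\in I}w(z_\rho)\langle f,e_{\rho^*}\rangle e_\rho.
\]
It is self-adjoint, because the symmetry \(\rho\mapsto\rho^*\) gives
\(A_\chi(-\alpha)=\overline{A_\chi(\alpha)}\). Its trace is \(A_\chi(0)\),
and the square of its Hilbert--Schmidt norm is
\[
 \iint|A_\chi(x-y)|^2v(x)v(y)\,dx\,dy=\norm{A_\chi}^2.
\]

Let \(V_1\) be spanned by one \(e_\rho\) from each of the \(n_2\) orbits.
Let \(V_2\) be spanned by \(V_1\) and the \(e_\rho\) of the simple critical
zeros, and \(V_3\) by all the \(e_\rho\). If \(f\perp V_1\), then for each
zero in those orbits one factor of
\(\langle f,e_{\rho^*}\rangle\langle e_\rho,f\rangle\) vanishes. Hence
\begin{equation}\label{eq:form}
 \langle Kf,f\rangle
 =\sum_{\rho\text{ simple critical}}w(\gamma)|\langle f,e_\rho\rangle|^2
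 \qquad(f\perp V_1).
\end{equation}
Extend an orthonormal basis of \(V_1\) to one of \(V_2\), and then to one of
\(V_3\). Call it \((f_j)\), and put \(a_j=\langle Kf_j,f_j\rangle\in\R\).
Since \(V_3\) contains the range of \(K\), we have \(\sum a_j=A_\chi(0)\);
also \(\sum a_j^2\le\norm{A_\chi}^2\). It remains to bound
\(\sum(4a_j-a_j^2)\).

At most \(n_2\) of the \(f_j\) lie in \(V_1\), and each contributes at most
\(4\). At most \(n_1\) lie in \(V_2\ominus V_1\). For these,
\(\sum a_j\le n_1\) by \eqref{eq:form} and Bessel's inequality, and
\(4a_j-a_j^2\le2a_j+1\), so together they contribute at most \(3n_1\). For
the remaining \(f_j\), \eqref{eq:form} gives \(a_j=0\). The total is at most
\(3n_1+4n_2\).
\end{proof}

\section{Proof of the main reduction: exterior zeros and assembly}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let \(\chi\) be good, \(|\alpha|\le1\), and \(\gamma\notin I\). We have
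\(|e^{i\alpha\ell z_\rho}|\le q^{(1-\eps)|\beta-1/2|}\) and
\(1+|\gamma|\le(1+T)(1+|\gamma|/T)\). So \eqref{eq:decay} and
\eqref{eq:zerofree} give
\[
 |w(z_\rho)e^{i\alpha\ell z_\rho}|
 \ll\frac{3^{-m}q^{|\beta-1/2|}(1+T)^4}{(1+|\gamma|)^4}
 \le\frac{3^{-m}(Q+\HH)^4}{(1+|\gamma|)^2}.
\]
By \eqref{eq:local}, \(\sum_\rho(1+|\gamma|)^{-2}\ll Q\). Since
\(3^m\ge(Q+\HH)^6\), it follows that
\begin{equation}\label{eq:tail}
 G_\chi(\alpha)-A_\chi(\alpha)\ll Q^{-1}\qquad(|\alpha|\le1).
\end{equation}
There are \((1+o(1))q\) good characters. Proposition~\ref{prop:moments},
\eqref{eq:tail} and Minkowski's inequality therefore give
\[
 \sum_{\chi\text{ good}}A_\chi(0)=\{1+o(1)\}\frac{q\HH}{2\pi},\qquad
 \sum_{\chi\text{ good}}\norm{A_\chi}^2
 \le\{\kappa(v)+o(1)\}\frac{q\HH}{2\pi}.
\]
Sum Proposition~\ref{prop:certificate} over the good characters. The counts
of the bad characters are nonnegative, so they may be added to its right
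side. This proves the proposition.
\end{proof}

\section{Proof of the main theorem: the Montgomery--Taylor window}

Take
\[
 v(x)=\frac{\cos(\sqrt2\,x)}{\sqrt2\sin(1/\sqrt2)}\qquad(|x|\le1/2).
\]
This is a bounded even probability density. Since \(r=v*v\),
\[
 \kappa(v)=\int v(x)\Psi(x)\,dx,\qquad
 \Psi(x)=v(x)+\int|x-y|v(y)\,dy.
\]
On \([-1/2,1/2]\), the function \(\Psi\) is even and
\(\Psi''=v''+2v=0\). It is thus constant, and
\[
 \kappa(v)=\Psi(1/2)=\frac1{\sqrt2}\cot\frac1{\sqrt2}+\frac12=2-\CMT.
\]
Proposition~\ref{prop:reduction} and \eqref{eq:count} now show that both
\(\N^s_{0,q}+2\N_q\) and \(2\N_{d,q}+\N_q\) are at least
\((2+\CMT-o(1))\N_q\). Together with the trivial inequality
\(\N^*_{0,q}\ge\N^s_{0,q}\), this gives \eqref{eq:main} and completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Uniformity and endpoint limitations}

The window is fixed, and \(m\) and \(\eps\) are explicit functions of \(q\)
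and \(T\). The table shows where the two hypotheses \eqref{eq:range} matter.

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Step & Quantity that must tend to zero\\
\midrule
Zeros of bad characters & \(1/Q+1/\HH\)\\
Width of the zero region, relative to \(T\) & \(\log(Q+\HH)/\HH\)\\
Loss of length and bandwidth in the cutoff
 & \(\eps\asymp\{\log(Q+\HH)/\HH\}^{1/2}\)\\
Gamma factors & \(\log(T+2)/Q+1/\HH\)\\
\bottomrule
\end{tabular}
\end{center}

At bounded height, Lemma~\ref{lem:PL} confines the zeros to a distance
\(O(\log Q/Q)\) from the critical line. Once \(\HH\ll\log Q\), this distance
is no longer small compared with \(T\), and we make no claim there. When
\(T\) is a fixed positive power of \(q\), the gamma factor contributes to the
main term; that range is studied in \cite{HY2}.

\section{Conclusion}

The zero count and the three proportions of Hua and Yang hold whenever
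\(T\log q/\log\log q\to\infty\) and \(\log(T+2)=o(\log q)\). Beyond the four
classical facts of Section~2, the only information about the family that the
proof needs is the orthogonality of characters on distinct residue classes.

\end{document}
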